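\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\AKh}{\mathrm{AKh}}
\newcommand{\AHI}{\mathrm{AHI}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Equality in the Smith inequality for Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

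\begin{document}
\maketitle

\begin{abstract}
We prove that the mod $p$ Khovanov homology of a link of period $p^n$ is strictly larger than that of its quotient, unless the link is the closure of a trivial braid. We also show that the spectral sequence from annular Khovanov homology to Khovanov homology never degenerates for a knot of wrapping number at least two.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Background.}

A link in the three-sphere has \emph{period} $N$ if it is preserved by a rotation of order $N$ about an unknotted axis which it does not meet. Its quotient by the rotation is again a link, and one expects the invariants of a periodic link to dominate those of its quotient. The model for such statements is Smith's theorem that a finite complex with an action of $\Z/p$ has at least as much mod $p$ homology as its fixed set.

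Seidel and Smith \cite{SS} proved an inequality of this kind for the symplectic Khovanov homology of links of period two. For Khovanov's original theory \cite{Kh1}, and for all primes, it was established by Stoffregen--Zhang \cite{SZ} and by Borodzik--Politarczyk--Silvero \cite{BPS}, following work of Zhang \cite{Zh} in the annular setting. The quotient link $L$ lies in a solid torus, the complement of the axis, and so it has an annular Khovanov homology $\AKh(L)$ in the sense of Asaeda--Przytycki--Sikora \cite{APS}. If $L_N$ is the link of period $N=p^n$ with quotient $L$, then
\begin{equation}\label{eqn-chain}
\dim\Kh(L_N;\F_p)\ \ge\ \dim\AKh(L;\F_p)\ \ge\ \dim\Kh(L;\F_p).
\end{equation}
The first inequality comes from Smith theory on the Khovanov homotopy type. The second comes from the spectral sequence of Roberts \cite{Ro}.

It is natural to ask when the two ends of \eqref{eqn-chain} agree, that is, whether one can pass to a branched cover without enlarging Khovanov homology. This happens if $L$ is the closure of a trivial braid, for then $L_N$ is isotopic to $L$. Other examples cannot be excluded by looking at either inequality alone. The first is an equality for the Hopf link with period two and for the trefoil with period three. The second is an equality over $\F_2$ for every link which meets a meridional disk just once.

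For closed braids the question is answered by an argument of Baldwin and Grigsby \cite{BG}, which shows that Roberts's spectral sequence has a nonzero differential unless the braid is trivial. That argument uses Plamenevskaya's class \cite{Pl} and the theory of braid groups, and it does not apply to a general annular link. To our knowledge, neither the cases of equality in \eqref{eqn-chain} nor the knots whose spectral sequence degenerates have been determined. In this paper we solve the first problem for all links and all primes, and the second in characteristic two.

\paragraph{Outline.}

Our main result (Theorem \ref{thm-main}) is that, for $N=p^n>1$,
\[
\dim\Kh(L_N;\F_p)=\dim\Kh(L;\F_p)\quad\Longleftrightarrow\quad L\ \text{is the closure of a trivial braid}.
\]
The idea is that equality on the right of \eqref{eqn-chain} forces a direct sum decomposition, which makes the inequality on the left strict.

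Grigsby, Licata and Wehrli \cite{GLW} constructed an action of $\mathfrak{sl}_2$ on $\AKh(L)$. In characteristic $p$ its lowering operator is $p$-nilpotent, so we work with all of its divided powers $f^{(r)}$. These are chain maps for the full Khovanov differential. If $m$ components of $L$ have nonzero winding number, then $f^{(r)}$ acts by zero on $\Kh(L)$ for $r>m$. On $\AKh(L)$, however, a divided power carries the highest annular degree isomorphically onto the lowest. Together with a theorem of Xie and Zhang \cite{XZ}, this shows that the spectral sequence can degenerate only if $L$ is the closure of a tangle $T$ with $m$ strands, and only if the product of the dots on these strands acts nontrivially on $\Kh(L)$. The latter condition splits the identity tangle off the complex of $T$. The complementary summand then occurs $N$ times in the complex of $T^N$.

In Section \ref{sec-akh} we fix notation and state the results that we quote. In Section \ref{sec-dots} we study the divided powers. There we prove that a knot of wrapping number at least two has a nonzero differential over every field, and that the converse holds in characteristic two (Corollary \ref{cor-knots}). In characteristic zero we give a sharp lower bound for the total rank of the differentials (Theorem \ref{thm-degenerate}). In Section \ref{sec-summands} we construct the splitting, and in Section \ref{sec-periodic} we prove the main theorem. Remark \ref{rmk-open} records what we do not settle about the two inequalities taken separately.

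\section{Annular Khovanov homology}\label{sec-akh}

Fix a field $\Bbbk$. Homology is taken with coefficients in $\Bbbk$ unless other coefficients are shown, and $\dim$ means total dimension. The quantum grading plays no role and will be ignored.

\subsection{Annular links}

An \emph{annular link} is a nonempty oriented link $L$ in the solid torus complementary to an unknotted axis in $S^3$, up to isotopy in that solid torus. We draw its diagrams in $\mathbb{R}^2\setminus\{0\}$. Cutting a diagram along a ray from the origin presents $L$ as the closure $\widehat{T}$ of a tangle $T$. The preimage $L_N$ of $L$ in the $N$-fold cover of $S^3$ branched along the axis is the closure of $T^N$. Every link of period $N$ arises in this way.

\begin{defn}
Let $L$ be an annular link whose components have winding numbers $\ell_1,\dots,\ell_c$. A \emph{meridional surface} is a connected oriented surface, properly embedded in the solid torus and transverse to $L$, whose boundary is a single meridian.
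\begin{itemize}
\item[(i)] We write $m(L)$ for the number of indices $a$ with $\ell_a\ne0$.
\item[(ii)] We write $\nu(L)$ for the minimum of $2g(S)+|S\cap L|$ over all meridional surfaces $S$.
\item[(iii)] The \emph{wrapping number} $w(L)$ is the minimum of $|S\cap L|$ over all meridional disks $S$.
\end{itemize}
\end{defn}

A meridional surface meets the $a$-th component in at least $|\ell_a|$ points. Hence
\begin{equation}\label{eqn-numbers}
m(L)\ \le\ \sum_a|\ell_a|\ \le\ \nu(L)\ \le\ w(L).
\end{equation}
All meridional disks are isotopic, so $L$ has a diagram meeting a ray in exactly $w(L)$ points.

\subsection{The annular filtration}

Let $A=\Bbbk[x]/(x^2)$, with comultiplication $\Delta(1)=1\otimes x+x\otimes1$ and $\Delta(x)=x\otimes x$. The Khovanov complex $(C,d)$ of a diagram is the direct sum, over all resolutions, of a tensor product of copies of $A$, one for each circle. The differential is a signed sum of multiplications and comultiplications. The Euler characteristic of $\Kh(L)$ is $2^c$, so $\dim\Kh(L)$ is even.

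A circle is \emph{essential} if it encloses the origin, and \emph{trivial} otherwise. On an essential circle, give $1$ and $x$ the \emph{annular degrees} $1$ and $-1$. On a trivial circle, give both degree $0$. Then $d=d_0+d_-$, where $d_0$ preserves the annular degree and $d_-$ lowers it by two. On edges of the cube involving only trivial circles, $d_0$ agrees with $d$. On the other edges it is given, up to the sign of the edge, as follows. The subscripts $e$ and $t$ indicate essential and trivial circles.
\begin{equation}\label{eqn-d0}
\begin{array}{lll}
A_e\otimes A_t\to A_e: & v\otimes1\mapsto v, & v\otimes x\mapsto0,\\
A_e\to A_e\otimes A_t: & v\mapsto v\otimes x, & \\
A_e\otimes A_e\to A_t: & 1\otimes x,\ x\otimes1\mapsto x,\quad & 1\otimes1,\ x\otimes x\mapsto0,\\
A_t\to A_e\otimes A_e: & 1\mapsto1\otimes x+x\otimes1, & x\mapsto0.
\end{array}
\end{equation}
The homology $\AKh(L)=H(C,d_0)$ is an invariant of the annular link \cite{APS,Ro}. We write $\AKh^i$ for its part in homological degree $i$, and $\AKh_k$ for its part in annular degree $k$. Mirroring a diagram dualizes both $(C,d)$ and $(C,d_0)$.

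Let $\tau$ be the involution of $C$ which exchanges $1$ and $x$ on every essential circle. By \eqref{eqn-d0} it commutes with $d_0$, and so $\AKh_k\cong\AKh_{-k}$.

Let $F_k\subset C$ be the subcomplex spanned by elements of annular degree at most $k$. This filtration gives the spectral sequence from $\AKh(L)$ to $\Kh(L)$. We will only need its last page. Let $Z_k\subset\AKh_k$ consist of the classes of the degree $k$ components of $d$-cycles in $F_k$. Let $B_k\subset Z_k$ be defined in the same way from the $d$-boundaries that lie in $F_k$. Put $Z=\bigoplus_kZ_k$ and $B=\bigoplus_kB_k$.

\begin{lemma}\label{lemma-ZB}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\dim(\AKh^i/Z^i)=\dim B^{i+1}$ for all $i$, and $\dim\AKh(L)-\dim\Kh(L)=2\dim B$.
\item[(ii)] Let $g$ be a chain endomorphism of $(C,d)$ which is homogeneous for the annular degree. Then $g$ acts on $\AKh(L)$. If $g$ is zero on $\Kh(L)$, then $g(Z)\subset B$.
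\end{itemize}
\end{lemma}

\begin{proof}
A subspace of $C$ has the same dimension as its associated graded space. Since $Z=\mathrm{gr}(\ker d)/\mathrm{im}\,d_0$ and $B=\mathrm{gr}(\mathrm{im}\,d)/\mathrm{im}\,d_0$, both sides of the first equation equal $\rk(d|_{C^i})-\rk(d_0|_{C^i})$. Both sides of the second equal $2\rk d-2\rk d_0$.

A homogeneous map commuting with $d$ commutes with $d_0$. Suppose that $g$ has degree $j$ and is zero on $\Kh(L)$. If $y\in F_k$ is a cycle with degree $k$ component $y_k$, then $gy$ is a boundary in $F_{k+j}$ with degree $k+j$ component $gy_k$. This proves (ii).
\end{proof}

\begin{defn}
An annular link is \emph{degenerate over $\Bbbk$} if $\dim\AKh(L)=\dim\Kh(L)$. Equivalently, $B=0$ and $Z=\AKh(L)$.
\end{defn}

\begin{eg}\label{eg-small}
If $w(L)=0$, then $L$ has a diagram with no essential circle in any resolution, so it is degenerate over every field.

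If $w(L)=1$, choose a diagram meeting a ray in one point. Every resolution has exactly one essential circle, the one through that point. Both $F_{-1}$ and $C/F_{-1}$ are then copies of the reduced Khovanov complex, and $\dim\AKh(L)=2\dim\widetilde{\Kh}(L)$. In characteristic two this equals $\dim\Kh(L)$, by a theorem of Shumakovitch \cite{Sh}. So $L$ is degenerate in characteristic two.
\end{eg}

\subsection{Localization and detection theorems}

We will use two deep results without proof.

\begin{thm}[\cite{SZ,BPS}]\label{thm-smith}
Let $L$ be an annular link, $p$ a prime, and $N=p^n$ with $n\ge1$. Then $\dim\Kh(L_N;\F_p)\ge\dim\AKh(L;\F_p)$. \hfill$\square$
\end{thm}

The second concerns annular instanton homology, a graded complex vector space $\AHI(L)=\bigoplus_{k\in\Z}\AHI_k(L)$. Part (i) below comes from Xie's spectral sequence \cite{Xie}. Parts (ii) and (iii) are due to Xie and Zhang \cite{XZ}.

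\begin{thm}\label{thm-instanton}
Let $L$ be an annular link and $\nu=\nu(L)$.
\begin{itemize}
\item[(i)] For all $k$ we have $\dim\AHI_k(L)\le\dim\AKh_k(L;\C)$.
\item[(ii)] The largest $k$ with $\AHI_k(L)\ne0$ is $\nu$.
\item[(iii)] If $\AHI_\nu(L)$ is one-dimensional, then $L$ is the closure of a braid on $\nu$ strands. \hfill$\square$
\end{itemize}
\end{thm}

By the universal coefficient theorem, $\dim\AKh_k(L;\C)\le\dim\AKh_k(L;\Bbbk)$. This gives the form in which we apply the theorem.

\begin{cor}\label{cor-detect}
Over any field, $\AKh_{\nu(L)}(L)$ is nonzero. If it is one-dimensional, then $L$ is the closure of a braid. \hfill$\square$
\end{cor}

\section{Divided powers of dots}\label{sec-dots}

\subsection{Dots along a ray}

Fix a diagram $D$ of $L$. For a point $z$ of $D$ which is not a crossing, let $X_z$ be multiplication by $x$ on the circle through $z$. These \emph{dots} are commuting chain endomorphisms of $(C,d)$, and $X_z^2=0$. In particular,
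\begin{equation}\label{eqn-additive}
(1+\alpha X_z)(1+\beta X_z)=1+(\alpha+\beta)X_z
\end{equation}
for all scalars $\alpha$ and $\beta$.

Choose a ray $\gamma$ from the origin which is transverse to $D$ and avoids the crossings. Let $z_1,\dots,z_n$ be the points of $\gamma\cap D$, starting with the one nearest the origin.

\begin{defn}
Define chain endomorphisms $f^{(r)}$ of $(C,d)$ by
\[
\Phi(t):=\prod_{j=1}^n\bigl(1+(-1)^{j-1}tX_{z_j}\bigr)=\sum_{r\ge0}t^rf^{(r)},
\]
and put $f=f^{(1)}$.
\end{defn}

By \eqref{eqn-additive} we have $\Phi(s)\Phi(t)=\Phi(s+t)$, and therefore $f^r=r!\,f^{(r)}$. Alternating sums of dots also appear in the work of Hogancamp--Rose--Wedrich \cite{HRW} on the annular Bar-Natan category.

We compute $\Phi(t)$ first on each resolution and then on homology. For both computations, color the regions of $D$ black and white in checkerboard fashion, with the origin in a white region. Then the segment of $\gamma$ just before $z_j$ is white if and only if $j$ is odd.

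\begin{lemma}\label{lemma-resolution}
Consider a resolution whose essential circles are $O_1,\dots,O_s$, starting with the innermost. Let $X_{O_i}$ be multiplication by $x$ on $O_i$. On this resolution,
\[
\Phi(t)=\prod_{i=1}^s\bigl(1+(-1)^{i-1}tX_{O_i}\bigr).
\]
In particular, $f^{(r)}$ is homogeneous of annular degree $-2r$.
\end{lemma}

\begin{proof}
The regions of the resolution inherit the coloring. Orient each circle so that white lies on its left. It crosses $\gamma$ counterclockwise at $z_j$ exactly when $j$ is odd. Thus the sum of $(-1)^{j-1}$ over the points $z_j$ on a given circle is the winding number of that circle about the origin. For a trivial circle this is zero. The region just inside $O_i$ is separated from the origin precisely by $O_1,\dots,O_{i-1}$, so it is white exactly when $i$ is odd. Hence $O_i$ has winding number $(-1)^{i-1}$. Now apply \eqref{eqn-additive} on each circle.
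\end{proof}

The lemma identifies $f$, up to sign conventions, with the lowering operator of \cite{GLW}.

\begin{lemma}\label{lemma-homology}
There are commuting operators $x_1,\dots,x_c$ on $\Kh(L)$ such that $\Phi(t)$ acts on $\Kh(L)$ by $\prod_a(1+\ell_atx_a)$. In particular, $f^{(r)}$ is zero on $\Kh(L)$ for $r>m(L)$.
\end{lemma}

\begin{proof}
We use the dot-sliding homotopies of \cite{HN,BS}. Let $z$ and $z'$ lie on the same strand, on opposite sides of a crossing. In either smoothing of the crossing they lie on different local arcs. The composite of the saddle at that crossing with the reverse saddle, in either order, is $X_z+X_{z'}$. So the reverse saddle, taken with the signs of the cube, is a null-homotopy of $X_z+X_{z'}$.

Put $\epsilon(z)=1$ if the region to the left of the oriented link at $z$ is white, and $\epsilon(z)=-1$ otherwise. This sign changes at each crossing. Therefore the operator induced by $\epsilon(z)X_z$ on $\Kh(L)$ depends only on the component containing $z$. For the $a$-th component, call it $x_a$.

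Let $o_j$ be $1$ if $L$ crosses $\gamma$ counterclockwise at $z_j$, and $-1$ otherwise. Then $\epsilon(z_j)=(-1)^{j-1}o_j$. If $z_j$ lies on the $a$-th component, the $j$-th factor of $\Phi(t)$ acts as $1+o_jtx_a$. The signs $o_j$ on that component add up to $\ell_a$, and $x_a^2=0$. The formula follows.
\end{proof}

\subsection{Extremal degrees}

Let $\kappa=\kappa(L)$ be the largest $k$ such that $\AKh_k(L)\ne0$. It may depend on $\Bbbk$. By Corollary \ref{cor-detect} and \eqref{eqn-numbers},
\begin{equation}\label{eqn-kappa}
\kappa(L)\ \ge\ \nu(L)\ \ge\ m(L).
\end{equation}
The next lemma is a standard property of representations of $SL_2$. We prove it directly, since we need it in every characteristic.

\begin{lemma}\label{lemma-extremal}
The map $f^{(\kappa)}\colon\AKh_\kappa(L)\to\AKh_{-\kappa}(L)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $\Psi(t)=\tau\Phi(t)\tau$. Both $\Phi(t)$ and $\Psi(t)$ commute with $d_0$, and the coefficient of $t^r$ in $\Psi(t)$ has annular degree $2r$. By Lemma \ref{lemma-resolution}, they act on each resolution as tensor products of operators on the essential circles. In the basis $1,x$ on $O_i$, with $\varepsilon=(-1)^{i-1}$, the factors are
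\[
\Phi(t)=\begin{pmatrix}1&0\\ \varepsilon t&1\end{pmatrix},\qquad
\Psi(t)=\begin{pmatrix}1&\varepsilon t\\ 0&1\end{pmatrix},\qquad
\Psi(-1)\Phi(1)\Psi(-1)=\begin{pmatrix}0&-\varepsilon\\ \varepsilon&0\end{pmatrix}.
\]
Thus $\omega=\Psi(-1)\Phi(1)\Psi(-1)$ is an automorphism of $(C,d_0)$ which negates the annular degree.

Let $v\in\AKh_\kappa$. Since $\kappa$ is maximal, $\Psi(-1)v=v$, and hence $\Phi(1)v=\Psi(1)\omega v$. Comparing the components of degree $-\kappa$ gives $f^{(\kappa)}v=\omega v$.
\end{proof}

\subsection{Degenerate links}

\begin{thm}\label{thm-degenerate}
Let $L$ be an annular link and $m=m(L)$.
\begin{itemize}
\item[(i)] Suppose that $L$ is degenerate over $\Bbbk$. Then $\kappa(L)=\nu(L)=w(L)=m$, and some meridional disk meets each component of $L$ at most once. Moreover, the rank of $f^{(m)}$ on $\Kh(L)$ is at least $\dim\AKh_m(L)$, which is positive.
\item[(ii)] If $\Bbbk$ has characteristic zero, then
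\[
\dim\AKh(L)\ \ge\ \dim\Kh(L)+2\bigl(\nu(L)-m\bigr).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) We have $Z=\AKh(L)$ and $B=0$. By Lemmas \ref{lemma-ZB} and \ref{lemma-homology}, $f^{(r)}$ vanishes on $\AKh(L)$ for $r>m$. Lemma \ref{lemma-extremal} then gives $\kappa\le m$, so the three numbers in \eqref{eqn-kappa} are equal. A meridional surface $S$ with $2g(S)+|S\cap L|=m$ must meet each of the $m$ components of nonzero winding number. It is therefore a disk, which meets those components once and misses the others. Hence $w(L)=m$.

Choose a basis of $\AKh_m(L)=Z_m$, and lift it to $d$-cycles in $F_m$. Let $y$ be a linear combination of these cycles, and $v\in\AKh_m(L)$ the same combination of the basis. If $f^{(m)}y$ is a boundary, then $f^{(m)}v\in B=0$, and so $v=0$ by Lemma \ref{lemma-extremal}. This proves the bound on the rank.

(ii) Choose a nonzero $v\in\AKh_\kappa$ of some homological degree $i$. Since $f^\kappa v=\kappa!\,f^{(\kappa)}v\ne0$, the vectors $v,fv,\dots,f^\kappa v$ are nonzero, and they lie in distinct annular degrees. So $f^{m+1}$ has rank at least $\kappa-m$ on $\AKh^i$. On the other hand, $f^{m+1}(Z^i)\subset B^i$ by Lemmas \ref{lemma-ZB} and \ref{lemma-homology}. It follows that
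\[
\kappa-m\ \le\ \dim B^i+\dim(\AKh^i/Z^i)\ =\ \dim B^i+\dim B^{i+1}\ \le\ \dim B.
\]
We conclude by Lemma \ref{lemma-ZB}(i) and \eqref{eqn-kappa}.
\end{proof}

\begin{eg}
Let $L$ be the closure of the braid $\sigma_1\sigma_2\cdots\sigma_{n-1}$, with $n\ge2$. It is an unknot with $m=1$ and $\nu=n$. Over $\C$, its annular homology is the sum of two irreducible $\mathfrak{sl}_2$-modules, of dimensions $n+1$ and $n-1$ \cite{GLW}. So the bound in (ii) is attained for every $n$.
\end{eg}

A knot has $m\le1$. Combining the theorem with Example \ref{eg-small}, we obtain the following.

\begin{cor}\label{cor-knots}
Let $K$ be an annular knot. If $w(K)\ge2$, then $\dim\AKh(K)>\dim\Kh(K)$ over every field. In characteristic two, $K$ is degenerate if and only if $w(K)\le1$. \hfill$\square$
\end{cor}

\section{Identity summands}\label{sec-summands}

\subsection{Dotted cobordisms}

Fix $m\ge0$. We work in Bar-Natan's category of dotted cobordisms \cite[Section 11.2]{BN}. Its objects are finite direct sums of crossingless tangles with $m$ endpoints at the bottom and $m$ at the top. Its morphisms are matrices of $\Bbbk$-linear combinations of dotted cobordisms. The relations are neck cutting, the vanishing of a component with two dots, and the evaluation of a sphere to $0$ or $1$ according as it carries no dot or one dot. We write $\one$ for the identity tangle. A tangle diagram $T$ gives a bounded complex $[T]$ in this category.

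We recall three standard facts \cite{BN,Kh2}, in which overall shifts are suppressed.
\begin{itemize}
\item[(a)] For a crossingless tangle $b$, the space $\Hom(\one,b)$ has a basis consisting of the cobordisms made of one disk for each circle of $\widehat{b}$, with at most one dot on each disk. In particular,
\[
\End(\one)=\Bbbk[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2),
\]
where $X_j$ is the dot on the $j$-th strand.
\item[(b)] The complex $\Hom(\one,[T])$ is the Khovanov complex of $\widehat{T}$. Precomposition with $X_j$ is the dot $X_{z_j}$ on the $j$-th closing strand.
\item[(c)] Stacking tangles gives a biadditive product $\otimes$ on the homotopy category of complexes, with unit $\one$, and $[T_1T_2]\cong[T_1]\otimes[T_2]$.
\end{itemize}

Put $\Pi=X_1\cdots X_m$, and let $\tr\colon\End(\one)\to\Bbbk$ be the coefficient of $\Pi$. The following is the familiar Frobenius property of Khovanov's arc rings \cite{Kh2}.

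\begin{lemma}\label{lemma-pairing}
For every object $b$, the pairing
\[
\Hom(b,\one)\times\Hom(\one,b)\longrightarrow\Bbbk,\qquad(v,u)\mapsto\tr(vu),
\]
is perfect.
\end{lemma}

\begin{proof}
We may assume that $b$ is a crossingless tangle. Both spaces have bases as in (a). For basis elements $u$ and $v$, the scalar $\tr(vu)$ is the value of the closed surface obtained by gluing $u$ to $v$ along their entire boundaries. This surface has one sphere for each circle of $\widehat{b}$. Its value is $1$ if every sphere carries exactly one dot, and $0$ otherwise. So the matrix of the pairing is a permutation matrix.
\end{proof}

\subsection{Powers of a tangle}

\begin{prop}\label{prop-split}
Let $T$ be a tangle with $m$ endpoints at the bottom and $m$ at the top. Suppose that $X_{z_1}\cdots X_{z_m}$ acts nontrivially on $\Kh(\widehat{T})$. Then there are an integer $i$ and a bounded complex $R$ such that $[T]\simeq\one[-i]\oplus R$.
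\end{prop}

\begin{proof}
By (b), there is a cycle $u\in\Hom(\one,[T]^i)$ such that $u\Pi$ is not a boundary. Choose a linear form on $\Hom(\one,[T]^i)$ which vanishes on the boundaries and takes the value $1$ on $u\Pi$. By Lemma \ref{lemma-pairing}, it equals $\tr(v\circ-)$ for some $v\in\Hom([T]^i,\one)$. We have $\tr(v\circ d\circ u')=0$ for every $u'\in\Hom(\one,[T]^{i-1})$, so the same lemma gives $v\circ d=0$. Thus
\[
u\colon\one[-i]\longrightarrow[T],\qquad v\colon[T]\longrightarrow\one[-i]
\]
are chain maps. The constant term of $vu\in\End(\one)$ is $\tr(vu\Pi)=1$. Since the $X_j$ are nilpotent, $vu$ is invertible. So $u$ is a split monomorphism in the homotopy category, which is triangulated, and we may take $R$ to be the cone of $u$.
\end{proof}

\begin{cor}\label{cor-powers}
Under the hypothesis of Proposition \ref{prop-split}, the number $\rho=\dim\Kh(\widehat{T})-2^m$ is nonnegative, and the following statements hold.
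\begin{itemize}
\item[(i)] For every $N\ge1$ we have $\dim\Kh(\widehat{T^N})\ge2^m+N\rho$.
\item[(ii)] If $\rho=0$, then $X_{z_1}\cdots X_{z_m}$ has rank one on $\Kh(\widehat{T})$.
\end{itemize}
\end{cor}

\begin{proof}
For a bounded complex $Y$, let $P(Y)$ be the dimension of the homology of $\Hom(\one,Y)$. This number is additive in $Y$, and it is unchanged by shifts and homotopy equivalences. Since $P(\one)=2^m$, we have $P(R)=\rho$.

Expand $[T^N]\simeq(\one[-i]\oplus R)^{\otimes N}$ using (c). One summand is a shift of $\one$, and $N$ others are shifts of $R$. This proves (i). If $\rho=0$, then $\Kh(\widehat{T})$ is isomorphic to $\End(\one)$ as an $\End(\one)$-module, and (ii) follows.
\end{proof}

\section{Periodic links}\label{sec-periodic}

\subsection{Braid closures}

The next lemma is essentially due to Baldwin and Grigsby \cite{BG}, and the vanishing of $\psi$ in its proof is due to Plamenevskaya \cite{Pl}. We include the argument to make clear that it holds over any field.

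\begin{lemma}\label{lemma-braid}
The closure of a nontrivial braid is not degenerate over any field.
\end{lemma}

\begin{proof}
Let the braid have $n$ strands. By Dehornoy's theorem \cite{De}, it is represented by a word in which some generator $\sigma_i$ occurs, and occurs with exponents of only one sign. Mirroring does not change $\dim\AKh$ or $\dim\Kh$. So we may assume that the word contains $\sigma_i^{-1}$ but not $\sigma_i$.

The oriented resolution uses the $0$-smoothing at the positive crossings and the $1$-smoothing at the negative ones. It is the only resolution with $n$ essential circles. The part of $C$ in annular degree $-n$ is therefore spanned by one element $\psi$, which labels every circle of this resolution by $x$. In particular, $\psi$ has a nonzero class in $\AKh_{-n}$.

Change the smoothing at one letter $\sigma_i^{-1}$. This joins the $i$-th and $(i+1)$-st circles into one. Let $y$ label every circle of the new resolution by $x$. The edges of the cube leaving this resolution correspond to the chosen letter and to the positive letters $\sigma_j$. The first sends $y$ to $\pm\psi$, since $\Delta(x)=x\otimes x$. Each of the others has $j\ne i$, so it merges two circles labeled $x$ and kills $y$. Thus $\psi=\pm dy$, and $B\ne0$.
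\end{proof}

\subsection{The case of equality}

We can now prove the main result.

\begin{thm}\label{thm-main}
Let $L$ be an annular link, $p$ a prime, and $N=p^n$ with $n\ge1$. If $L$ is the closure of a trivial braid, then $L_N$ is isotopic to $L$. In every other case,
\[
\dim\Kh(L_N;\F_p)\ \ge\ \dim\Kh(L;\F_p)+2.
\]
\end{thm}

\begin{proof}
The first assertion is clear. Take $\Bbbk=\F_p$. Both dimensions are even, and $\dim\Kh(L_N)\ge\dim\AKh(L)\ge\dim\Kh(L)$ by Theorem \ref{thm-smith} and Lemma \ref{lemma-ZB}. So it is enough to assume that $\dim\Kh(L_N)=\dim\Kh(L)$, and to deduce that $L$ is the closure of a trivial braid.

Under this assumption $L$ is degenerate over $\F_p$. Put $m=m(L)$. By Theorem \ref{thm-degenerate}(i) we have $\nu(L)=w(L)=m$. Choose a diagram which meets the ray $\gamma$ in exactly $m$ points, and cut it along $\gamma$ to obtain a tangle $T$. For this diagram,
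\[
f^{(m)}=\pm X_{z_1}\cdots X_{z_m}.
\]
By Theorem \ref{thm-degenerate}(i) again, the rank of this operator on $\Kh(L)$ is at least $\dim\AKh_m(L)\ge1$. Hence Corollary \ref{cor-powers} applies to $T$, and it gives
\[
2^m+\rho\ =\ \dim\Kh(L)\ =\ \dim\Kh(L_N)\ \ge\ 2^m+N\rho.
\]
Since $N\ge2$, we get $\rho=0$. As $\dim\Kh(L)$ is even, this forces $m\ge1$. By Corollary \ref{cor-powers}(ii), $f^{(m)}$ has rank one on $\Kh(L)$. Therefore $\AKh_m(L)=\AKh_{\nu(L)}(L)$ is one-dimensional. Corollary \ref{cor-detect} shows that $L$ is the closure of a braid, and the braid is trivial by Lemma \ref{lemma-braid}.
\end{proof}

\begin{cor}\label{cor-tower}
Let $\widetilde{L}$ be a link of period $p^n$ with quotient $L$. If $\widetilde{L}$ is not an unlink, then
\[
\dim\Kh(\widetilde{L};\F_p)\ \ge\ \dim\Kh(L;\F_p)+2n.
\]
In particular, a nontrivial knot $K$ of period $p^n$ has $\dim\Kh(K;\F_p)\ge2n+2$.
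\end{cor}

\begin{proof}
None of the annular links $L,L_p,\dots,L_{p^{n-1}}$ is the closure of a trivial braid, for otherwise $\widetilde{L}=L_{p^n}$ would be an unlink. Apply Theorem \ref{thm-main} to each of them with $N=p$.
\end{proof}

\begin{eg}\label{eg-sharp}
Let $L$ be the closure of $\sigma_1$ on two strands. Over any field, $\dim\Kh(L)=2$ and $\dim\AKh(L)=4$. The link $L_2$ is a Hopf link, with $\dim\Kh(L_2;\F_2)=4$. The link $L_3$ is a trefoil, with $\dim\Kh(L_3;\F_3)=4$. So the constant $2$ in Theorem \ref{thm-main} is attained for $N=2$ and $N=3$. In both cases the inequality of Theorem \ref{thm-smith} is an equality.
\end{eg}

\begin{rmk}\label{rmk-open}
Theorem \ref{thm-main} decides when both inequalities in \eqref{eqn-chain} are equalities. We have not classified the links for which the first alone is an equality. For the second, Theorem \ref{thm-degenerate} gives only a necessary condition when $L$ has several components. For knots, Corollary \ref{cor-knots} leaves just one case, that of wrapping number one in characteristic different from two. By Example \ref{eg-small}, such a knot $K$ is degenerate exactly when $\dim\Kh(K)=2\dim\widetilde{\Kh}(K)$. Whether this can happen over $\Q$ for a nontrivial knot is a question of Kotelskiy, Watson and Zibrowius \cite[Question 9.4]{KWZ}; see also \cite[Remark 2.2]{Ch}.
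\end{rmk}

\begin{thebibliography}{KWZ19}

\bibitem[APS04]{APS} M.~Asaeda, J.~Przytycki and A.~Sikora. Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces. \emph{Algebr. Geom. Topol.} 4 (2004).

\bibitem[BG15]{BG} J.~Baldwin and J.~E.~Grigsby. Categorified invariants and the braid group. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem[BN05]{BN} D.~Bar-Natan. Khovanov's homology for tangles and cobordisms. \emph{Geom. Topol.} 9 (2005).

\bibitem[BPS21]{BPS} M.~Borodzik, W.~Politarczyk and M.~Silvero. Khovanov homotopy type, periodic links and localizations. \emph{Math. Ann.} 380 (2021).

\bibitem[BS15]{BS} J.~Batson and C.~Seed. A link-splitting spectral sequence in Khovanov homology. \emph{Duke Math. J.} 164 (2015).

\bibitem[Che26]{Ch} Z.~Cheng. Khovanov torsion detects the unknot. arXiv:2612.46750.

\bibitem[Deh94]{De} P.~Dehornoy. Braid groups and left distributive operations. \emph{Trans. Amer. Math. Soc.} 345 (1994).

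\bibitem[GLW18]{GLW} J.~E.~Grigsby, A.~Licata and S.~Wehrli. Annular Khovanov homology and knotted Schur--Weyl representations. \emph{Compos. Math.} 154 (2018).

\bibitem[HN13]{HN} M.~Hedden and Y.~Ni. Khovanov module and the detection of unlinks. \emph{Geom. Topol.} 17 (2013).

\bibitem[HRW22]{HRW} M.~Hogancamp, D.~Rose and P.~Wedrich. A Kirby color for Khovanov homology. arXiv:2210.05640.

\bibitem[Kho00]{Kh1} M.~Khovanov. A categorification of the Jones polynomial. \emph{Duke Math. J.} 101 (2000).

\bibitem[Kho02]{Kh2} M.~Khovanov. A functor-valued invariant of tangles. \emph{Algebr. Geom. Topol.} 2 (2002).

\bibitem[KWZ19]{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius. Immersed curves in Khovanov homology. arXiv:1910.14584.

\bibitem[Pla06]{Pl} O.~Plamenevskaya. Transverse knots and Khovanov homology. \emph{Math. Res. Lett.} 13 (2006).

\bibitem[Rob13]{Ro} L.~Roberts. On knot Floer homology in double branched covers. \emph{Geom. Topol.} 17 (2013).

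\bibitem[Shu14]{Sh} A.~Shumakovitch. Torsion of Khovanov homology. \emph{Fund. Math.} 225 (2014).

\bibitem[SS10]{SS} P.~Seidel and I.~Smith. Localization for involutions in Floer cohomology. \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem[SZ24]{SZ} M.~Stoffregen and M.~Zhang. Localization in Khovanov homology. \emph{Geom. Topol.} 28 (2024).

\bibitem[Xie21]{Xie} Y.~Xie. Instantons and annular Khovanov homology. \emph{Adv. Math.} 388 (2021).

\bibitem[XZ19]{XZ} Y.~Xie and B.~Zhang. Instanton Floer homology for sutured manifolds with tangles. arXiv:1907.00547.

\bibitem[Zha18]{Zh} M.~Zhang. A rank inequality for the annular Khovanov homology of 2-periodic links. \emph{Algebr. Geom. Topol.} 18 (2018).

\end{thebibliography}

\end{document}
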